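\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Extremal Segre varieties and a winding number]{Extremal Segre varieties in $\C^2$\\ and a winding number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32V15, 32V40, 32T15, 32F45}

\begin{abstract}
Bertrand, Della Sala and Lamel proved that a strictly pseudoconvex real-analytic hypersurface in $\C^2$ is locally spherical if its Segre varieties cut out Kobayashi extremal discs. We give a short proof. At a non-umbilical point, a multiple of an explicit vector field pushes a small Segre disc off the hypersurface while fixing its $1$-jet at a prescribed point, so that the disc cannot be extremal.
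\end{abstract}

\maketitle

\section{Introduction}

A strictly pseudoconvex real-analytic hypersurface $M\subset\C^2$ comes with several biholomorphically invariant families of curves: the chains of Cartan \cite{Ca} and Chern and Moser \cite{CM}, the Segre varieties $S_q$, and the extremal discs of the Kobayashi metric on its pseudoconvex side. For the unit sphere all of them are cut out by complex lines, and one may ask whether the agreement of two families singles out the sphere. Faran \cite{Fa} showed that it does for chains and Segre varieties. Bertrand, Della Sala and Lamel did so for Segre varieties and extremal discs \cite{BDL}, and later for chains and boundaries of stationary discs \cite{BDL2}. This note gives a simpler proof of the main theorem of \cite{BDL}.

Let $\Delta$ be the unit disc. The Kobayashi pseudometric of an open set $\Omega\subset\C^2$ is
\[
k_\Omega(Z,v)=\inf\{a>0\colon f\in\mathcal H(\Delta,\Omega),\ f(0)=Z,\ af'(0)=v\}.
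\]
A holomorphic map $f\colon\Delta\to\Omega$ is \emph{extremal} for $\Omega$ if $k_\Omega(f(0),v)f'(0)=v$ for some $v\ne0$, and its image is then called an \emph{extremal disc}. No particular centre $f(0)$ is prescribed. As in \cite{BDL}, the two sides of $M$ in a neighbourhood $U$ of one of its points are denoted by $U_+$ and $U_-$, with $U_+$ the pseudoconvex one.

\begin{theorem}[\cite{BDL}]\label{thm:local}
Let $U,V\subset\C^2$ be open neighbourhoods of a point $p$ of a connected real-analytic hypersurface $M$. Suppose that for each $q\in V_-$ the Segre variety $S_q\subset U$ is defined and $S_q\cap U_+$ is an extremal disc for $U_+$. Then all strictly pseudoconvex points of $V\cap M$ are umbilical, and consequently $M$ is generically locally spherical.
\end{theorem}

The last assertion presupposes, of course, that $M$ is not Levi-flat. The global form of the theorem characterizes the ball.

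\begin{corollary}[\cite{BDL}]\label{cor:global}
Let $\Omega\subset\C^2$ be a bounded, simply connected, strictly pseudoconvex domain whose boundary is connected and real-analytic. If $S_q\cap\Omega$ is defined and is an extremal disc for $\Omega$ for all $q\notin\overline\Omega$ near $b\Omega$, then $\Omega$ is biholomorphic to the unit ball.
\end{corollary}

The proof in \cite{BDL} passes from extremal to stationary discs by a theorem of Huang \cite{Hu}, and then studies the stationarity equations along a family of Segre discs $\{w=t^2\}$ in normal coordinates. The smooth dependence of Riemann maps on a parameter \cite{BG} and a formula of Pang \cite{Pa} provide a multiplier of class $\mathcal C^4$ in $t$. Cartan's invariant is then extracted from the moment conditions, through the fourth derivatives of the Fourier coefficients of this multiplier.

We keep the starting point of \cite{BDL}, namely the normal form and the discs $\{w=t^2\}$, and replace all the other steps by a winding number computed on a single disc. Improving a disc by an inward variation that fixes its $1$-jet is the classical idea behind the Euler--Lagrange equations for extremal discs (see Lempert \cite{Le} and Poletsky \cite{Po}), and the exponential factor in Lemma~\ref{lem:push} is the usual device for the scalar Riemann--Hilbert problem. What we add is the vector field of Lemma~\ref{lem:field}, which lets us write down such a variation directly. The same field recovers the result of \cite{BDL} on stationary discs, for hypersurfaces of class $\mathcal C^6$ instead of $\mathcal C^{8+\alpha}$.

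\section{Preliminaries}

This section lists the standard facts that we use.

\subsection{The Chern-Moser normal form}\label{sub:normal}
By \cite{CM}, each strictly pseudoconvex point of a real-analytic hypersurface $M\subset\C^2$ is the origin of holomorphic coordinates $(z,w)$ in which $M$ has the defining function
\begin{equation}\label{eq:normal}
\varrho=\real w-\varphi(z,\bar z,\imag w),\qquad
\varphi(z,\bar z,s)=|z|^2+\sum_{j,k\ge2}\varphi_{j,k}(s)z^j\bar z^k,
\end{equation}
with $\varphi_{2,2}=\varphi_{2,3}=\varphi_{3,2}=\varphi_{3,3}=0$. The pseudoconvex side is $\{\varrho>0\}$. The point is \emph{umbilical} if $A:=-\varphi_{2,4}(0)$ vanishes, and an open set of umbilical points is locally spherical \cite{Ca,CM}.

Only to pass from $V\cap M$ to the rest of $M$, we use that umbilicity is an analytic condition. There is a polynomial $Q(\varrho)$ in the derivatives of an arbitrary local defining function whose zeros, among the strictly pseudoconvex points of $M$, are exactly the umbilical points. A change of defining function multiplies $Q|_M$ by a nowhere vanishing factor \cite[Theorem 2.1 and Proposition 4.1]{EZ}.

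\subsection{Segre varieties}
If the complexification of a defining function $\varrho$ is holomorphic for both arguments in $U$, one sets $S_q=\{Z\in U\colon\varrho(Z,\bar q)=0\}$ for $q$ in a neighbourhood $V\subset U$. Near a point of $M$, this depends neither on $\varrho$ nor on the holomorphic coordinates. In \eqref{eq:normal} we have $\varphi(z,0,s)=0$. Hence, near the origin and for small $t>0$,
\begin{equation}\label{eq:segre}
S_{(0,-t^2)}=\{w=t^2\}.
\end{equation}

\subsection{Extremal and stationary discs}\label{sub:discs}
If $f$ is extremal for $\Omega$, then $f'(0)\neq0$, and no holomorphic $g\colon\Delta\to\Omega$ satisfies $g(0)=f(0)$ and $g'(0)=\lambda f'(0)$ with $\lambda>1$. Directly from the definition, $f$ is also extremal for every open subset of $\Omega$ containing $f(\Delta)$.

A holomorphic disc $f$, continuous on $\overline\Delta$ and with $f(b\Delta)\subset\{\varrho=0\}$, is \emph{stationary} \cite{Le} if $\zeta c(\zeta)\partial\varrho(f(\zeta))$ extends holomorphically from $b\Delta$ to $\Delta$ for some continuous $c\colon b\Delta\to\R\setminus\{0\}$. This notion is not needed for Theorem~\ref{thm:local}.

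\subsection{Harmonic approximation}\label{sub:walsh}
On a Jordan curve in $\C$, every continuous real function is a uniform limit of real parts of holomorphic polynomials (Walsh \cite{Wa}). Our curves are polar graphs $r=r(\theta)$, for which this is immediate: solve the Dirichlet problem, dilate slightly, and apply Runge's theorem.

\section{A sharper result and proof of the main theorem}

We deduce Theorem~\ref{thm:local} from a statement about finitely smooth hypersurfaces. Let $\varrho=\real w-\varphi(z,\bar z,\imag w)$, where $\varphi(z,\bar z,s)$ is real and of class $\mathcal C^6$ near the origin. Put $u(z)=\varphi(z,\bar z,0)$ and assume that
\begin{equation}\label{eq:hyp}
u=|z|^2-Az^2\bar z^4-\bar Az^4\bar z^2+o(|z|^6),\qquad \varphi_s(z,\bar z,0)=o(|z|^4).
\end{equation}
The normal form \eqref{eq:normal} satisfies both conditions. By Taylor's theorem the first expansion may be differentiated:
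\begin{equation}\label{eq:uz}
zu_z=|z|^2-2Az^2\bar z^4-4\bar Az^4\bar z^2+o(|z|^6).
\end{equation}
In particular, $u$ increases strictly along rays from $0$ near the origin. Fix a small bidisc $W$ about the origin in which this holds, and set
\[
W_+=W\cap\{\varrho>0\},\qquad \Omega_t=W_+\cap\{w=t^2\}.
\]
For small $t>0$, the set $\Omega_t$ is the star-shaped Jordan domain $\{u(z)<t^2\}$ around $z=0$ in the line $\{w=t^2\}$. It is relatively compact in $W$ and shrinks to the origin as $t\to0$.

\begin{theorem}\label{thm:tech}
Assume \eqref{eq:hyp} with $A\ne0$. Then for every sufficiently small $t>0$:
\begin{enumerate}
\item no holomorphic map $\Delta\to\Omega_t$ is extremal for $W_+$;
\item no Riemann map $\Delta\to\Omega_t$ is stationary.
\end{enumerate}
\end{theorem}

Part (2) is the analogue of \cite[Theorem 3.1]{BDL}, whose proof uses the stronger condition $\varphi_s(z,\bar z,0)=O(|z|^6)$. The results of the introduction follow from part (1).

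\begin{proof}[Proof of Theorem~\ref{thm:local} and Corollary~\ref{cor:global}]
Take normal coordinates at a strictly pseudoconvex point of $V\cap M$, and a small bidisc $W\subset V$ in these coordinates, so that $W_+=W\cap U_+$. For small $t>0$ the point $q=(0,-t^2)$ lies in $V_-$, and $S_q\cap U_+\cap W=\Omega_t$ by \eqref{eq:segre}. As $\Omega_t$ is relatively compact in $W$, it is both open and closed in $S_q\cap U_+$. The latter set is the image of a disc, hence connected, so it equals $\Omega_t$. Thus $\Omega_t$ is an extremal disc for $U_+$, and therefore for $W_+$. Theorem~\ref{thm:tech} gives $A=0$, that is, the point is umbilical.

If $M$ is not Levi-flat, its Levi-degenerate points form a nowhere dense real-analytic subset. By what we just proved, the real-analytic function $Q$ of \S\ref{sub:normal} vanishes on a nonempty open subset of $M$, hence everywhere, since $M$ is connected. So $M$ is locally spherical off its Levi-degenerate set.

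For the corollary, the first paragraph with $\Omega$ in place of $U_+$ shows that $b\Omega$ is locally spherical. By the theorem of Chern and Ji \cite{CJ}, a bounded simply connected domain with connected, real-analytic, locally spherical boundary is biholomorphic to the ball.
\end{proof}

The proof of Theorem~\ref{thm:tech} rests on two lemmas. The dilation field $z\partial_z+2w\partial_w$ is tangent to the model $\real w=|z|^2$, so applying it to $\varrho$ leaves only terms of order at least six along $b\Omega_t$. One correction term then removes the contribution of $z^4\bar z^2$.

\begin{lemma}\label{lem:field}
Let $X=z\,\partial_z+(2w-6\bar Az^2w^2)\,\partial_w$. On the surface $\{\varrho=0,\ \imag w=0\}$,
\[
X\varrho=Az^2\bar z^4+o(|z|^6).
\]
\end{lemma}

\begin{proof}
On this surface $w=u(z)$, $\varrho_z=-u_z$ and $2\varrho_w=1+i\varphi_s=1+o(|z|^4)$. By \eqref{eq:hyp} and \eqref{eq:uz}, up to errors $o(|z|^6)$,
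\begin{align*}
z\varrho_z&=-|z|^2+2Az^2\bar z^4+4\bar Az^4\bar z^2,\\
2w\varrho_w&=|z|^2-Az^2\bar z^4-\bar Az^4\bar z^2,\\
-6\bar Az^2w^2\varrho_w&=-3\bar Az^4\bar z^2.
\end{align*}
Add the three lines.
\end{proof}

\begin{lemma}\label{lem:push}
Let $X$ be a holomorphic vector field on $W$ such that $X\varrho$ has no zeros on $b\Omega_t$ and has winding number $-2$ along it. Then no holomorphic map $f\colon\Delta\to\Omega_t$ is extremal for $W_+$.
\end{lemma}

\begin{proof}
Write $f(0)=(z_0,t^2)$. The function $(z-z_0)^2X\varrho$ has winding number $0$ along $b\Omega_t$, so it has a continuous argument $\theta$ there. By \S\ref{sub:walsh} there is a polynomial $P(z)$ with $|\theta-\real P|<\pi/2$ on $b\Omega_t$. The holomorphic vector field
\[
Y=(z-z_0)^2e^{-iP(z)}X
\]
then satisfies $\real Y\varrho>0$ on $b\Omega_t$, because $Y\varrho$ has argument $\theta-\real P$.

Regard $Y$ as a map into $\C^2$. Uniformly for $Z\in\overline{\Omega_t}$,
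\[
\varrho\bigl(Z+\varepsilon Y(Z)\bigr)=\varrho(Z)+2\varepsilon\real (Y\varrho)(Z)+o(\varepsilon).
\]
On a neighbourhood of $b\Omega_t$ in $\overline{\Omega_t}$ we have $\varrho\ge0$, and $\real Y\varrho$ has a positive lower bound. On the rest of $\overline{\Omega_t}$, the function $\varrho$ itself has a positive lower bound. Hence, for a small $\varepsilon>0$, the map $Z\mapsto Z+\varepsilon Y(Z)$ sends $\overline{\Omega_t}$ onto a compact subset of $W_+$. For a small $\eta>0$, the disc
\[
g(\zeta)=f(\zeta)+\varepsilon Y(f(\zeta))+\eta\zeta f'(0)
\]
therefore takes its values in $W_+$. The factor $(z-z_0)^2$ gives $Y(f(\zeta))=O(\zeta^2)$, so $g(0)=f(0)$ and $g'(0)=(1+\eta)f'(0)$. By \S\ref{sub:discs}, $f$ is not extremal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Let $X$ be the field of Lemma~\ref{lem:field}. Since $A\neq0$, for small $t$ we have
\[
|X\varrho-Az^2\bar z^4|<|Az^2\bar z^4|\quad\text{on } b\Omega_t.
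\]
So $X\varrho$ has no zeros on $b\Omega_t$, and its winding number is that of $Az^2\bar z^4=A|z|^8z^{-2}$, namely $-2$. Lemma~\ref{lem:push} now gives (1).

For (2), suppose that a Riemann map $f\colon\Delta\to\Omega_t$ is stationary. It extends to a homeomorphism of the closures. Pairing $\zeta c\,\partial\varrho(f)$ with $X\circ f$, we see that $\zeta c(\zeta)(X\varrho)(f(\zeta))$ extends holomorphically to $\Delta$. This function has no zeros on $b\Delta$ and has winding number $1-2=-1$, which contradicts the argument principle.
\end{proof}

\end{document}
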